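\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\uu{\mathfrak{u}}
\def\br{\mathfrak{b}}
\def\NN{\mathcal{N}}
\def\VV{\mathcal{V}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\FF{\mathcal{F}}
\def\ee{\mathbf{e}}

\begin{document}

\title{The Griffith--Pomeau fracture law for lattices of\\ Brownian particles with breakable bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice of Brownian particles in dimension $d\ge2$ is stretched slowly at low temperature. Neighbours interact through a potential $U$ of finite range, so that every bond can break and heal. No crack or crack path is prescribed. We determine the strain at which macroscopic damage appears.

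In the plane, for pulling speed $\eps$ and noise $\sigma$, this strain is asymptotic to $2U(\infty)/(\sigma\sqrt{\pi U''(0)\ln(1/\eps)})$, whatever the other features of $U$. At a constant small strain $s$, the logarithm of the lifetime is asymptotic to $4U(\infty)^2/(\pi U''(0)\sigma^2s^2)$. This is the law that Pomeau predicted from Griffith's energy balance. For $d\ge3$ we obtain the predicted order $\sigma^{-2}s^{-2(d-1)}$. The planar constant comes from a sharp isoperimetric inequality: among all sets of $n$ bonds, a straight slit releases asymptotically the most elastic energy.
\end{abstract}

\section{Introduction}

Brownian particles joined by bonds of finite strength give a simple microscopic picture of a solid under load. The bonds supply elasticity and cohesion, and the noise stands for the temperature. One would like to derive from this picture how much strain the solid tolerates, and for how long.

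For a one-dimensional chain much is known. The case of one free particle is treated in \cite{AB,ABH}. Aurzada, Betz and Lifshits found the law of the break time and position for harmonic chains of any fixed length \cite{ABL1}, showed that it is universal for strictly convex potentials \cite{ABL2}, and identified a continuum limit \cite{ABL3}. In a chain, one bond decides the matter. In higher dimensions the neighbours of a broken bond take over its load and the gap closes again, so failure requires a crack. The introduction of \cite{ABL2} names cracks in solids as the most significant and most difficult form of the problem, and notes that rigorous tools for it are missing.

Physics offers a precise prediction. Griffith \cite{Gr} observed that a crack gains energy by growing once it exceeds a critical size. Thermal nucleation of cracks was studied in \cite{GF,Po92,BS}. According to Pomeau \cite{Po92,Po02}, the logarithm of the lifetime of a perfect crystal at strain $s$ is proportional to $s^{-2}$ in the plane and to $s^{-4}$ in space. This has been compared with experiments \cite{GCG} and simulations \cite{DKVG}. Models without healing lead to other laws \cite{SVC}.

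The published rigorous work closest to this question is static. Lattice energies with breakable bonds converge to Griffith energies \cite{Ch,BG}, their minimizers cleave \cite{FS}, and short cracks cost more energy than they release \cite{CGP}. These results do not give the height of the nucleation barrier. As far as we know, Pomeau's law has not been derived from a particle dynamics. Its counterpart for the kinetic Ising model is the theorem of Schonmann and Shlosman \cite{SS}, which rests on the Wulff inequality. For cracks, the corresponding inequality has to be proved first.

We use the following model. Let $d\ge2$, and attach to each site $x\in\Z^d$ a scalar displacement $X^x_t$. For $d=2$ this is the usual setting of antiplane shear. The sample is a periodic box of side $N$, and it is stretched in the first direction with strain
\[
s_t:=\min\{\eps t/N,\ s_\infty\},\qquad s_\infty\in(0,1].
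\]
The equations of motion are
\begin{equation}\label{model}
\begin{cases}
X^0_t=0,\\
X^{x+Ny}_t=X^x_t+Ns_ty_1, & x,y\in\Z^d,\\
\dd X^x_t=\sum_{y\sim x}U'(X^y_t-X^x_t)\,\dd t+\sigma\,\dd B^x_t, & x\notin N\Z^d,
\end{cases}
\end{equation}
where the Brownian motions $B^x$ are $N$-periodic in $x$ and otherwise independent. Thus the particle at the origin is fixed and its copy at $N\ee_1$ is pulled with speed $\eps$, like the two ends of the chain in \cite{ABL2}.

The potential $U$ is constant outside $(-\br,\br)$. A particle that has lost all its bonds could therefore wander arbitrarily far. To prevent such evaporation we make the box periodic in the direction of the displacement too: $X^x_t\in\R/\ell\Z$ with $\ell:=N^{d+1}$, and differences are taken in $(-\ell/2,\ell/2]$. At time $0$ the system is in thermal equilibrium, that is, distributed according to the invariant measure for $\eps=0$.

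A bond $\{x,y\}$ is \emph{broken} when $|X^y_t-X^x_t|\ge\br$. Let $\NN_t$ be the number of broken bonds in the box. We define the \emph{break times} and the \emph{stress} by
\begin{equation}\label{tau}
\tau_m:=\inf\{t\ge0:\NN_t\ge m\},\qquad
\Sigma_t:=N^{-d}\sum_{x\in\{0,\dots,N-1\}^d}U'(X^{x+\ee_1}_t-X^x_t).
\end{equation}
The results will not depend on $m$, as long as $m$ lies between the size of a critical crack and the size $N^{d-1}$ of a cross-section.

The answer is easy to guess. Write $\uu=U''(0)$ and $\gamma=U(\infty)$. In the plane, a straight slit of $n$ bonds costs the energy $\gamma n$ and releases about $\frac\pi8\uu s^2n^2$. The maximum of the difference is $2\gamma^2/(\pi\uu s^2)$. At inverse temperature $2/\sigma^2$, this barrier should be crossed when the Arrhenius time drops to about $1/\eps$. A proof has to rule out every cheaper mechanism, such as branched cracks, clouds of interacting microcracks, and bonds that are only partly open. It also has to show that the damage is not arrested in one of the many local minima of the lattice energy.

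Let us say what remains open. We show that the number of broken bonds reaches the order of a cross-section and that the stress stays of the critical order. We do not show that these bonds form a single crack which cuts the sample in two. We obtain the leading order of the break strain, but not its fluctuations. The sharp constant for $d\ge3$ and vector-valued elasticity need new ideas, because our isoperimetric argument uses planar duality.

\section{Main result}

We make the following assumption on the potential.\\[2mm]
\noindent{\bf Assumption B.} The function $U$ is even and three times continuously differentiable, with $U(0)=0$ and $\uu:=U''(0)>0$. There are $\gamma,\br>0$ such that $0<U(r)\le\gamma$ for $r\neq0$, and $U(r)=\gamma$ for $|r|\ge\br$.\\[2mm]
The potential is fixed throughout. All limits are taken along sequences of parameters with
\begin{equation}\label{regime}
\Lambda\to\infty,\qquad \Lambda/N^{d-1}\to0,\qquad \Lambda^{1/(d-1)}\sigma^2\ln(N/\sigma)\to0,
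\end{equation}
and $\sigma\to0$. In Theorems \ref{thm:plane} and \ref{thm:space} we take $\Lambda=\sigma^2\ln(1/\eps)$. The three conditions say that the critical crack is large, that it is small compared with the sample, and that the critical strain exceeds the thermal fluctuations. An example is $N\sim\sigma^{-10}$, $\eps=\exp(-\sigma^{-3})$. Put
\begin{equation}\label{sstar}
s_*:=\frac{2\gamma}{\sqrt{\pi\uu\Lambda}}\quad(d=2),\qquad
s_*:=\Lambda^{-1/(2d-2)}\quad(d\ge3),\qquad t_*:=\frac{Ns_*}{\eps}.
\end{equation}

\begin{thm}\label{thm:plane}
Let $d=2$, $s_\infty=1$, and assume \eqref{regime} with $\Lambda=\sigma^2\ln(1/\eps)$. Let $\Lambda/\gamma\le m=o(N^{d-1})$. Then
\begin{equation}\label{law}
\sigma\sqrt{\ln(1/\eps)}\;s_{\tau_m}\ \longrightarrow\ \frac{2\gamma}{\sqrt{\pi\uu}}\qquad\text{in probability}.
\end{equation}
More precisely, with $\alpha_-=\alpha_+=1$ and a constant $C_0$ depending only on $U$:
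\begin{itemize}
\item[(a)] If $0<\alpha<\alpha_-$, then $\P(\tau_m>\alpha t_*)\to1$, and $\Sigma_{\alpha t_*}/s_*\to\alpha\uu$ in probability.
\item[(b)] If $\alpha_+<\alpha<\alpha'$ and $t$ is an independent uniform point of $[\alpha t_*,\alpha't_*]$, then $\P(\NN_t>m,\ \Sigma_t<C_0s_*)\to1$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:space}
Let $d\ge3$. Under the other assumptions of Theorem \ref{thm:plane}, statements (a) and (b) hold with constants $0<\alpha_-<\alpha_+$ and $C_0$ depending only on $d$ and $U$.
\end{thm}

{\bf Remark.} Up to the critical strain, the planar sample obeys Hooke's law and never has as many as $\Lambda/\gamma$ broken bonds. Just beyond it, at most times, the number of broken bonds exceeds any prescribed $o(N)$. The law \eqref{law} is universal, since it involves only the stiffness $\uu$ and the binding energy $\gamma$. Neither the range of $U$ nor the largest force that a single bond can carry enters.\\[2mm]
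If the pulling is stopped at a given strain, we obtain Pomeau's law in its original form.

\begin{thm}\label{thm:life}
Let $s_\infty=s$, and let $\sigma^2\ln(1/\eps)$ be a positive constant. Assume that $s,\sigma\to0$, $s^2N\to\infty$, $\sigma^2\ln(N/\sigma)=o(s^2)$, and $s^{-2(d-1)}\ll m\ll N^{d-1}$. If $d=2$, then
\[
\sigma^2s^2\ln\tau_m\ \longrightarrow\ \frac{4\gamma^2}{\pi\uu}\qquad\text{in probability}.
\]
If $d\ge3$, there are $0<c<C$, depending only on $d$ and $U$, such that $\P(c\le\sigma^2s^{2(d-1)}\ln\tau_m\le C)\to1$.
\end{thm}

The first step of the proof is deterministic. Let $V:=(\Z/N\Z)^d$. For a bond $e=(x,x+\ee_i)$ and $w:V\to\R$, put $\nabla_ew:=w(x+\ee_i)-w(x)$. Let $\chi_e:=1$ if $i=1$, and $\chi_e:=0$ otherwise. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\ell^2$. For a set $K$ of bonds, the opened volume and (twice) the elastic energy are
\[
\VV_K(w):=\sum_{e\in K}\chi_e\nabla_ew=-\sum_{e\notin K}\chi_e\nabla_ew,\qquad
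\EE_K(w):=\sum_{e\notin K}(\nabla_ew)^2 .
\]

\begin{thm}\label{thm:iso}
There is $C=C(d)$ such that for all $N$, all $w$ and all sets $K$ of $n$ bonds,
\begin{align}
|\VV_K(w)|&\le\Big(\frac{\sqrt\pi}{2}\,n+C\sqrt n+\frac{Cn^2}{N}\Big)\sqrt{\EE_K(w)} &&\text{if }d=2,\label{iso2}\\
|\VV_K(w)|&\le C\,n^{d/(2d-2)}\sqrt{\EE_K(w)} &&\text{if }d\ge3.\label{iso3}
\end{align}
\end{thm}

The constant $\sqrt\pi/2$ is approached by straight slits with $1\ll n\ll N$; see Section \ref{sec:paths}. In electrical terms, removing any $n$ resistors from the planar network lowers its conductivity by at most $(\frac\pi4+o(1))n^2/N^2$. For connected cracks, \eqref{iso2} is essentially classical function theory, and the main point is the reduction to that case. Inequality \eqref{iso3} is a lattice relative of the Poincar\'e inequality of \cite{DCL}.

The second step consists of two statements about the dynamics. In both, $\Lambda$ is any parameter satisfying \eqref{regime}, and we only require $\liminf\sigma^2\ln(1/\eps)>0$. The constants $\alpha_\pm$, $C_0$ are as in Theorems \ref{thm:plane} and \ref{thm:space}.

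\begin{prop}\label{prop:early}
Let $\alpha<\alpha_-$. If $t^\circ\le\exp((\Lambda+o(1))/\sigma^2)$ and $s_{t^\circ}\le\alpha s_*$, then $\P(\tau_{\Lambda/\gamma}\le t^\circ)\to0$.
\end{prop}

\begin{prop}\label{prop:late}
Let $\alpha_+<\alpha<\alpha'$ and $m=o(N^{d-1})$. Let $t$ be an independent uniform point of a time interval of length at least $\exp((\Lambda-o(1))/\sigma^2)$ on which $\alpha s_*\le s_t\le\alpha's_*$. Then $\P(\NN_t>m,\ \Sigma_t<C_0s_*)\to1$.
\end{prop}

We prove \eqref{iso2} in Section \ref{sec:iso} and Proposition \ref{prop:early} in Section \ref{sec:early}. Proposition \ref{prop:late} and Theorems \ref{thm:plane}--\ref{thm:life} follow in Section \ref{sec:late}. The remaining proofs, including that of \eqref{iso3}, are in Section \ref{sec:aux}. The letters $c,C$ denote positive constants that may change from line to line.

\section{Energy release of planar cracks}\label{sec:iso}

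Let $\Gamma\subset\mathbb C$ be a continuum of logarithmic capacity $c_\Gamma$. Let $f(\zeta)=c_\Gamma\zeta+\sum_{k\ge0}a_k\zeta^{-k}$ map $\{|\zeta|>1\}$ conformally onto its exterior. We use two classical facts \cite[Chapters 2 and 4]{Du}. The area omitted by $f$ is $\pi(c_\Gamma^2-\sum k|a_k|^2)$, so that $|a_1|\le c_\Gamma$. Also,
\begin{equation}\label{loewner}
|f'(\zeta)|\ge c_\Gamma(1-|\zeta|^{-2}).
\end{equation}
The level curve $f(\{|\zeta|=R\})$ has capacity $c':=Rc_\Gamma$. By integrating \eqref{loewner} we see that
\begin{equation}\label{level}
\text{this curve encloses all points within distance $(c'-c_\Gamma)^2/c'$ of $\Gamma$.}
\end{equation}

\begin{lem}\label{lem:cap}
A connected union of $n$ edges of $\Z^2$ has capacity at most $n/4$.
\end{lem}

This is a case of Schiffer's subadditivity theorem \cite{Sch}. A short proof is given in Section \ref{sec:cap}.
\medskip

\begin{proof}[ of \eqref{iso2}]
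Since $|\VV_K|\le N\sqrt{\EE_K}$ always holds, we may assume $1\le n\le cN$ with $c$ small.

{\sl Step 1. Duality.} Orient the dual bond $e^*$ by turning $e$ through $+\pi/2$. For a function $\psi$ on the dual sites, let $\nabla^\perp_e\psi$ be its increment along $e^*$. Then $\langle\nabla w,\nabla^\perp\psi\rangle=0$. Let $\curl$ be the adjoint of $\nabla^\perp$. For a field $g$ on the bonds put $q:=\curl g$ and
\[
Q(g):=\sup_\psi\frac{\langle g,\nabla^\perp\psi\rangle^2}{\|\nabla^\perp\psi\|^2}=\langle q,(-\Delta)^{-1}q\rangle ,
\]
where $\Delta$ is the dual Laplacian, inverted on functions of sum zero. For $g=1_K\nabla w$ we have $\langle g,\chi\rangle=\VV_K(w)$ and $Q(g)=Q(1_{K^c}\nabla w)\le\EE_K(w)$. It therefore suffices to bound $|\langle g,\chi\rangle|$ by the factor in \eqref{iso2} times $\sqrt{Q(g)}$, for every $g$ supported on $K$.

{\sl Step 2. Merging the components.} This step is a lattice form of Earnshaw's theorem \cite{Ea}, by which charged rigid bodies have no stable equilibrium. Suppose that the graph $K^*$ of dual bonds is not connected. Write $g=g_1+g_2$, where $g_1$ lives on one component and $g_2$ on the others, and let $q_i:=\curl g_i$. For $z\in V$ set
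\[
F(z):=Q\big(g_1(\cdot-z)+g_2\big)=Q(g_1)+Q(g_2)+2\langle q_1(\cdot-z),(-\Delta)^{-1}q_2\rangle .
\]
Then $-\Delta F(z)=2\langle q_1(\cdot-z),q_2\rangle$. This vanishes unless the translated component shares a vertex with another component. By the minimum principle, $F$ attains its minimum at a point $z$ where it does share one.

Replace $g$ by $g_1(\cdot-z)+g_2$, and translate the component with it. This preserves $\langle g,\chi\rangle$, does not increase $Q(g)$ or the number of bonds, and reduces the number of components. By induction we may assume that $K^*$ is connected.

{\sl Step 3. A test function.} As $n\le cN$, the set $K^*$ lifts to a planar continuum $\Gamma$, and $c_\Gamma\le n/4$ by Lemma \ref{lem:cap}. By \eqref{level}, the level curve of capacity $c':=n/4+\sqrt n+1$ encloses the $1$-neighbourhood of $\Gamma$. Let $f(\zeta)=c'\zeta+\sum a_k\zeta^{-k}$ now be the exterior map of this curve. Define $\varphi(z):=\operatorname{Im}z$ inside the curve, and extend $\varphi$ as a bounded harmonic function outside. Then
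\[
\varphi(f(\zeta))=\operatorname{Im}\Big(a_0+(a_1-c')\zeta^{-1}+\sum_{k\ge2}a_k\zeta^{-k}\Big).
\]
Adding the Dirichlet integrals inside and outside the curve gives
\begin{align*}
\int|\nabla\varphi|^2&=\pi\Big(c'^2-\sum_{k\ge1}k|a_k|^2\Big)+\pi\Big(|a_1-c'|^2+\sum_{k\ge2}k|a_k|^2\Big)\\
&=2\pi c'(c'-\operatorname{Re}a_1)\le4\pi c'^2 .
\end{align*}
The function $\varphi-\operatorname{Im}a_0$ is $O(n^2/|z-a_0|)$. Cutting it off between the radii $N/8$ and $N/4$ around $a_0$ thus adds at most $Cn^2/N$ to the $L^2$ norm of its gradient.

Let $\psi$ be the average of the cut-off function over the unit square around each dual site. By Jensen's inequality, $\|\nabla^\perp\psi\|\le2\sqrt\pi c'+Cn^2/N$. On $K$ we have $\nabla^\perp\psi=\chi$. Hence
\[
|\langle g,\chi\rangle|=|\langle g,\nabla^\perp\psi\rangle|\le(2\sqrt\pi c'+Cn^2/N)\sqrt{Q(g)},
\]
as required.
\end{proof}

\section{Comparing the crystal with a convex one}\label{sec:early}

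We first simplify the setting. Dividing $U$, $\sigma^2$, $\eps$ and $\Lambda$ by $\uu$ amounts to a linear change of time, so from now on $\uu=1$. Put $\beta:=2/\sigma^2$. By \eqref{regime}, we have $\sigma=o(s_*)$, and every power of $\beta N$ is $e^{o(\beta)}$. Moreover $\eps\le e^{-c\beta}$.

The periodic field $u^x_t:=X^x_t-s_tx_1$ takes values in the flat torus $\Omega:=(\R/\ell\Z)^{V\setminus\{0\}}$. For $u\in\Omega$ and a strain $s\in[0,1]$ write
\[
r_e:=\nabla_eu+s\chi_e\in(-\ell/2,\ell/2],\qquad H_s(u):=\sum_eU(r_e),\qquad K:=\{e:|r_e|\ge\br\}.
\]
Up to an extra drift of size at most $N\dot s_t$ in each coordinate, $u_t$ solves
\begin{equation}\label{sde}
\dd u_t=-\grad H_{s_t}(u_t)\,\dd t+\sigma\,\dd B_t .
\end{equation}
By Girsanov's theorem, the extra drift contributes a relative entropy of at most $\sigma^{-2}N^{d+2}\int\dot s_t^2\,\dd t\le\sigma^{-2}N^{d+1}\eps\to0$. We may therefore work with \eqref{sde}.

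Along a simple cycle of unbroken bonds, the signed sum of $r_e-s\chi_e$ lies in $\ell\Z$ and has modulus at most $(\br+1)N^d<\ell$. So it vanishes. Consequently every $u\in\Omega$ has a real-valued \emph{lift} $\hat u$ with
\begin{equation}\label{lift}
\hat u(0)=0,\qquad\max|\hat u|\le2\ell,\qquad\nabla_e\hat u+s\chi_e=r_e\quad(e\notin K).
\end{equation}

Given $\eta\in(0,1/4]$, choose $\delta>0$ with $|U''-1|\le\eta$ on $[-2\delta,2\delta]$. Let $\tilde U$ be an even $C^2$ function that equals $U$ on this interval and satisfies $|\tilde U''-1|\le\eta$ everywhere. For real fields $\phi$ with $\phi(0)=0$ put $\tilde H_s(\phi):=\sum_e\tilde U(\nabla_e\phi+s\chi_e)$. Define
\[
\tilde\mu_s(\dd\phi):=\tilde Z_s^{-1}e^{-\beta\tilde H_s(\phi)}\dd\phi,\qquad
\mu_s(\dd u):=\tilde Z_s^{-1}e^{-\beta H_s(u)}\dd u,
\]
where $\tilde Z_s$ makes $\tilde\mu_s$ a probability measure. The measure $\mu_s$ is not normalized. Via the lift, the two measures agree on $G_s:=\{\max_e|r_e|<\delta\}$.

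The function $\beta\tilde H_s$ is $\beta(1-\eta)$-convex for the Euclidean norm $\|\nabla\phi\|$. The Bakry--\'Emery criterion and Herbst's argument \cite[Sections 5.4 and 5.7]{BGL} give
\begin{equation}\label{herbst}
\int e^{F-\int F\dd\tilde\mu_s}\dd\tilde\mu_s\le\exp\frac{L^2}{2\beta(1-\eta)}
\end{equation}
for every $F$ that is $L$-Lipschitz in this norm. The law of $\nabla\phi$ is translation invariant, so $\nabla_e\phi$ has mean zero. By \eqref{herbst} its variance is at most $\sigma^2$, and $\tilde\mu_s(G_s)\ge1-e^{-c\beta}$ for $s=O(s_*)$.

For a set $D$ of bonds put $A_D(u):=\sum_{e\in D}U(r_e)$. Let $\BB_s(a)$ be the set of $u\in\Omega$ for which some non-empty $D$ satisfies
\begin{equation}\label{defB}
|r_e|\ge\delta/2\ \text{ on }D,\qquad|r_e|\le2\delta\ \text{ off }D,\qquad a\le A_D(u)\le\Lambda+2\gamma .
\end{equation}
With $c_\delta:=\min_{|r|\ge\delta/2}U(r)>0$, we then have $A_D\ge c_\delta|D|$. The key estimate is the following.

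\begin{prop}\label{prop:weight}
Let $\alpha<\alpha_-$. One can choose $\eta,\delta,\theta>0$ such that eventually, for all $s\le\alpha s_*$ and $a\ge0$,
\[
\mu_s(\BB_s(a))\le\exp\big(-\beta(\tfrac12+\theta)\max\{a,c_\delta\}\big),\qquad\text{and}\qquad\mu_0(\Omega\setminus G_0)\le e^{-c\beta}.
\]
\end{prop}

It is proved in Section \ref{sec:weight}.
\medskip

\begin{proof}[ of Proposition \ref{prop:early}]
We may stop the pulling at time $t^\circ$. Let $\tau$ be the first time at which $\sum_{|r_e|\ge\delta}U(r_e)\ge\Lambda$. Since $\tau\le\tau_{\Lambda/\gamma}$, it suffices to show that $\P(\tau\le t^\circ)\to0$.

{\sl Step 1. Time windows.} Cut $[0,t^\circ]$ at the times $t_k$ at which the strain reaches $k/(\beta N^d)$. There are at most $\beta N^d+1$ windows. All but the last are longer than $T:=\beta N^{d+2}$.

We prove by induction that the law of $u_{t_k}$ on $\{\tau>t_k\}$ dominates a measure $\nu_k\le2\mu_{s_{t_k}}$ of mass at least $1-(k+1)e^{-c\beta}$. For $k=0$ this follows from Proposition \ref{prop:weight}, because the initial law is $\mu_0/\mu_0(\Omega)$. In the next two steps the process is started at time $t_k$ from $\nu_k$.

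Both $\beta H_s$ and $\ln\tilde Z_s$ are $C\beta N^d$-Lipschitz in $s$. Hence $\exp(C\beta N^ds_t-\beta H_{s_t})$ is a supersolution of the Fokker--Planck equation of \eqref{sde}, and the comparison principle gives
\begin{equation}\label{dom}
\text{law of }u_t\ \le\ C\mu_{s_t},\qquad t_k\le t\le t_{k+1}+1 .
\end{equation}

{\sl Step 2. Hitting estimates.} Let $h:=N^{-4d}$. The drift in \eqref{sde} is bounded in each coordinate. By Doob's inequality, after any stopping time and with conditional probability at least $1/2$, all $r_e$ move by $o(N^{-d})$ during the next $h$ units of time.

At time $\tau$, continuity gives $\sum_{|r_e|>\delta}U(r_e)\le\Lambda\le\sum_{|r_e|\ge\delta}U(r_e)$. So some set $D$ between these two index sets has $\Lambda\le A_D\le\Lambda+\gamma$. With conditional probability at least $1/2$, the process then spends the time $h$ in $\BB_{s_t}(\Lambda-1)$. By \eqref{dom} and Proposition \ref{prop:weight},
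\begin{equation}\label{hit}
\P(\tau\le t_{k+1})\le Ch^{-1}(t^\circ+1)\,e^{-\beta(1/2+\theta)(\Lambda-1)}\le e^{-\beta}.
\end{equation}

Suppose that the window is not the last one. Put $t':=t_{k+1}-T$ and $s':=s_{t'}$. Let $\tau'$ be the first time $t\ge t'$ with $u_t\notin G_{s_t}$. On $\{\tau'<\tau\}$, the same argument applies with $D=\{e:|r_e|\ge\delta\}$ and the set $\BB_{s_t}(0)$. It gives
\begin{equation}\label{hit2}
\P(\tau'\le t_{k+1},\ \tau'<\tau)\le Ch^{-1}(T+1)e^{-\beta c_\delta/2}\le e^{-c\beta}.
\end{equation}

{\sl Step 3. Relaxation.} On $[t',\tau']$ the process coincides with the solution of \eqref{sde} in which $H$ is replaced by $\tilde H$. By Girsanov's theorem, freezing the strain at $s'$ in the latter equation during $[t',t_{k+1}]$ changes its law by at most $C(\beta N^d\eps^2T^3)^{1/2}\le e^{-c\beta}$ in total variation.

Since $\sum_x\phi(x)^2\le dN^{d+1}\|\nabla\phi\|^2$, the frozen convex dynamics has spectral gap at least $cN^{-d-1}$. By \eqref{dom}, the law at time $t'$, restricted to $G_{s'}$, is at most $C\tilde\mu_{s'}$. After time $T$ it is therefore within $e^{-\beta}$ of a multiple of $\tilde\mu_{s'}$, with factor at most $1$.

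Together with \eqref{hit} and \eqref{hit2}, this shows that the law of $u_{t_{k+1}}$ on $\{\tau>t_{k+1}\}$ is within $e^{-c\beta}$ of the restriction of $\nu_k(\Omega)\tilde\mu_{s'}$ to $G_{s'}$. That restriction is at most $\mu_{s'}\le2\mu_{s_{t_{k+1}}}$. Taking the minimum of the two measures defines $\nu_{k+1}$ and completes the induction. Finally, \eqref{hit} for the last window yields $\P(\tau\le t^\circ)\le(\beta N^d+2)e^{-c\beta}\to0$.
\end{proof}

\section{Break times beyond the critical strain}\label{sec:late}

The dynamics can dissipate only a limited amount of free energy. We show that this prevents it from staying in configurations from which a low barrier leads downhill. The argument combines entropy production, as in \cite{GPV}, with the path method of \cite{HKS}. It needs no knowledge of the local minima of $H_s$.

Let $p_t$ be the density of $u_t$, and put
\[
\mathbf v_t:=\grad(H_{s_t}+\beta^{-1}\ln p_t),\qquad I(t):=\int|\mathbf v_t|^2p_t .
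\]
For a configuration $u$ define the forces $j_e:=U'(r_e)$ and the elastic strains $y_e:=r_e1_{e\notin K}$. The stress is $\Sigma=N^{-d}\langle j,\chi\rangle$. Assumption B gives
\begin{equation}\label{jy}
|j_e|\le C|y_e|,\qquad|j_e-y_e|\le Cy_e^2,\qquad y_e^2\le CU(r_e).
\end{equation}
Let $\Pi$ be the orthogonal projection of bond fields onto gradients.

\begin{lem}\label{lem:diss}
We have $\int_0^\infty I(t)\,\dd t\le CN^d$ and, for all $t$,
\[
\E H_{s_t}(u_t)\le CN^d(s_t^2+s_*^2),\qquad\E\|\Pi j\|^2\le CN^d\big(\sigma^2+N^{d+1}I(t)\big).
\]
\end{lem}

\begin{proof}
Let $\FF(t):=\E H_{s_t}(u_t)+\beta^{-1}\int p_t\ln(|\Omega|p_t)$. The second term is non-negative. Restricting the partition function to a cube of side $\sigma$ shows that $\FF(0)\le C\sigma^2N^d\ln(N/\sigma)=o(s_*^2N^d)$. From $\partial_tp=\operatorname{div}(p\mathbf v)$ and \eqref{jy} we get
\[
\FF'=-I+\dot s_t\,\E\langle j,\chi\rangle\le-I+C\dot s_tN^{d/2}\sqrt\FF .
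\]
Hence $\sqrt{\FF(t)}\le\sqrt{\FF(0)}+CN^{d/2}s_t$, and the first two claims follow.

Let $w(0)=0$ and $\|\nabla w\|=1$. The derivative of $H$ in the direction $w$ is $\partial_wH=\langle j,\nabla w\rangle$. Integration by parts gives
\[
\E(\partial_wH)^2=\E[\partial_wH\;w\cdot\mathbf v_t]+\beta^{-1}\E\partial_w^2H .
\]
So $\E(\partial_wH)^2\le|w|^2I+C\sigma^2$, where $|w|^2\le dN^{d+1}$. Now sum over an orthonormal basis of the gradients.
\end{proof}

By a \emph{family of paths} we mean $N^d$ Lipschitz paths $(w_\lambda)_{0\le\lambda\le1}$ in $\R^V$ with $w_0=0$ and speed at most $N^C$. Subtracting constants, we may assume $w_\lambda(0)=0$. Given such a family and $\theta>0$, we call $u$ \emph{unstable} at strain $s$ if one of the paths satisfies
\begin{equation}\label{unst}
\max_\lambda H_s(u+w_\lambda)\le H_s(u)+(\tfrac12-\theta)\Lambda,\qquad H_s(u+w_1)\le H_s(u)-1 .
\end{equation}

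\begin{lem}\label{lem:rare}
$\P(u_t\text{ is unstable at strain }s_t)\le2N^de^{-\beta}+\beta^2N^Ce^{\beta(1/2-\theta)\Lambda}I(t)$.
\end{lem}

\begin{proof}
Let $f:=(p_te^{\beta H})^{1/2}$. Then $\int f^2e^{-\beta H}=1$ and $\int|\grad f|^2e^{-\beta H}=\beta^2I/4$. For each path,
\[
f(u)^2\le2f(u+w_1)^2+N^C\int_0^1|\grad f(u+w_\lambda)|^2\dd\lambda .
\]
Multiply by $e^{-\beta H(u)}$ and integrate over the set where \eqref{unst} holds for this path. Use \eqref{unst} and the translation invariance of Lebesgue measure, and sum over the paths.
\end{proof}

\begin{lem}\label{lem:hooke}
If $s=O(s_*)$, $H_s(u)=O(s_*^2N^d)$ and $|K|=o(N^{d-1})$, then $\Sigma=s+o(s_*)$.
\end{lem}

\begin{proof}
By \eqref{jy}, $\Sigma=N^{-d}\langle y,\chi\rangle+O(s_*^2)$. By \eqref{lift}, $\langle y,\chi\rangle=sN^d-\VV_K(\hat u)+O(s|K|)$ and $\EE_K(\hat u)=O(s_*^2N^d)$. Theorem \ref{thm:iso} now gives $\VV_K(\hat u)=o(s_*N^d)$.
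\end{proof}

\begin{lem}\label{lem:paths}
\begin{itemize}
\item[(i)] For every $d\ge2$ there are $C_0$ and a family of paths such that eventually every configuration with $\Sigma\ge C_0s_*$ is unstable, with $\theta=1/4$.
\item[(ii)] Let $d=2$ and $\alpha>1$. There are $\theta>0$ and a family of paths such that every sequence of strains and configurations with
\[
H_s(u)=O(s_*^2N^2),\qquad\|\Pi j\|=o(s_*N),\qquad|K|=o(N),\qquad\Sigma\ge\alpha s_*
\]
is eventually unstable.
\end{itemize}
\end{lem}

The proof is given in Section \ref{sec:paths}.
\medskip

\begin{proof}[ of Proposition \ref{prop:late}]
For $d\ge3$ take $\alpha_+:=C_0+1$. By Lemma \ref{lem:diss}, the average of $I$ over the time interval is at most $e^{-\beta\Lambda/2+o(\beta)}$. By Lemma \ref{lem:rare}, for any given family of paths, $u_t$ is unstable with probability tending to zero. Lemma \ref{lem:paths}(i) therefore gives $\P(\Sigma_t\ge C_0s_*)\to0$.

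By Lemma \ref{lem:diss}, $H_{s_t}(u_t)/(s_*^2N^d)$ is tight and $\|\Pi j\|/(s_*N^{d/2})\to0$ in probability. Suppose that $\P(\NN_t\le m)$ does not tend to zero. Along a subsequence, we can then pick strains $s\in[\alpha s_*,\alpha's_*]$ and configurations that are not unstable and satisfy
\[
H_s(u)=O(s_*^2N^d),\qquad\|\Pi j\|=o(s_*N^{d/2}),\qquad|K|\le m .
\]
By Lemma \ref{lem:hooke}, $\Sigma\ge(\alpha-o(1))s_*$. For $d\ge3$ this contradicts Lemma \ref{lem:paths}(i). For $d=2$ it contradicts Lemma \ref{lem:paths}(ii), applied with $(1+\alpha)/2$ in place of $\alpha$.
\end{proof}

\begin{proof}[ of Theorems \ref{thm:plane}, \ref{thm:space} and \ref{thm:life}]
In the first two theorems, $t_*=\exp((\Lambda+o(1))/\sigma^2)$. The first claim in (a) is Proposition \ref{prop:early}. The second follows from the first, used with $m=\Lambda/\gamma$, and from Lemmas \ref{lem:diss} and \ref{lem:hooke}. Statement (b) is Proposition \ref{prop:late}, and it implies $\P(\tau_m\le\alpha't_*)\to1$. For $d=2$ this gives \eqref{law}.

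For Theorem \ref{thm:life}, fix $\alpha$ and define $\Lambda$ by $s=\alpha s_*$. Then \eqref{regime} holds and $m\gg\Lambda$. If $\alpha<\alpha_-$, Proposition \ref{prop:early} gives $\tau_m>e^{\Lambda/\sigma^2}$ with probability tending to one. If $\alpha>\alpha_+$, apply Proposition \ref{prop:late} to $[e^{\Lambda/\sigma^2},2e^{\Lambda/\sigma^2}]$, on which $s_t=s$. It gives $\tau_m\le2e^{\Lambda/\sigma^2}$ with probability tending to one. It remains to solve \eqref{sstar} for $\Lambda$ and, if $d=2$, to let $\alpha\to1$.
\end{proof}

\section{Auxiliary technical results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:cap}}\label{sec:cap}

Grow the set at unit speed, edge by edge, each from a vertex already present. Let $c(t)$ be the capacity at length $t$. Then $c(1)=1/4$, and $c$ is continuous by \eqref{level}. It suffices to show that its upper right derivative at every non-integer $t>1$ is at most $1/4$.

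If the growing edge lies in a bounded complementary component, then $c$ is locally constant. Otherwise, rotate the variable of the exterior map $f$ of the current set so that $f(1)$ is the tip. By reflection, $f$ is analytic near $1$, with $f'(1)=0$. Let $f_0(\zeta):=c(t)(\zeta+1/\zeta)$ be the exterior map of a segment of length $4c(t)$. The ratio $f'/f_0'$ is continuous at $1$, and by \eqref{loewner} it has modulus at least $1$ on $(1,\infty)$.

Thus $f_0\circ f^{-1}$ maps the next piece of length $h$ to an arc of length at most $h+o(h)$, attached to the end of the segment. The derivative of this map at infinity has modulus $1$. So $c(t+h)$ is the capacity of a curve of length at most $4c(t)+h+o(h)$. The capacity of a curve is at most a quarter of its length \cite[Theorem 5.3.2]{Ra}, which finishes the proof.

\subsection{Proof of \eqref{iso3}}

Subtracting a median and treating the positive and negative parts separately, we may assume $w\ge0$ and $|\{w>0\}|\le N^d/2$. Write $\EE=\EE_K(w)$. Every $S\subset V$ with $|S|\le N^d/2$ has at least $c_1|S|^{(d-1)/d}$ boundary bonds \cite{BL}. For $k\ge0$ put
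\[
m_k:=2^k(2n/c_1)^{d/(d-1)},\qquad l_k:=\inf\{l\ge0:|\{w>l\}|\le m_k\},
\]
and $w_k:=\min\{(w-l_{k+1})_+,\,l_k-l_{k+1}\}$. Then $w=(w-l_0)_++\sum_kw_k$.

The first term is supported on at most $m_0$ sites, so $|\VV_K((w-l_0)_+)|\le\sqrt{2dm_0\EE}$. For $l_{k+1}\le l<l_k$, the set $\{w>l\}$ has at least $c_1m_k^{(d-1)/d}\ge2n$ boundary bonds, and at least half of them are not in $K$. Integrating over $l$ gives
\[
\tfrac12c_1m_k^{(d-1)/d}(l_k-l_{k+1})\le\sum_{e\notin K}|\nabla_ew_k|\le\sqrt{2dm_{k+1}\EE}.
\]
Hence $|\VV_K(w_k)|\le n(l_k-l_{k+1})\le Cn\,m_k^{-(d-2)/(2d)}\sqrt\EE$. Since $d\ge3$, summation over $k$ yields \eqref{iso3}.

\subsection{Partly open bonds}

A bond stretched to an intermediate length can cost much less than $\gamma$. The next lemma shows that such bonds do not help to open volume, and this is the source of the universality. Averaging over sublattices, as used below, is familiar from \cite{Ch,BG}.

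\begin{lem}\label{lem:soft}
Let $d=2$ and $M,\eta'>0$. There is $C$ such that, whenever $K\subset D$, $|D|\le N/C$ and $|\nabla_ew|\le M$ on $D\setminus K$,
\[
|\VV_D(w)|\le\Big(\frac{\sqrt\pi}2|K|+\eta'|D|+C\Big)\Big(\sqrt{\EE_D(w)}+\eta'\sqrt{|D|}\Big)+C|D| .
\]
\end{lem}

\begin{proof}
Fix a large integer $\rho$. We may assume that $\rho$ divides $N$. Indeed, at least $N/2$ rows contain no horizontal bond of $D$. Duplicating the one with the least energy leaves $K$, $D$ and $\VV_D$ unchanged, and multiplies $\EE_D$ by at most $1+2/N$. Do the same with a column, and repeat at most $\rho$ times. The resulting factor is absorbed by $\eta'|D|$.

For $z\in\{0,\dots,\rho-1\}^2$ consider the coarse torus $z+\rho\Z^2$. Its bonds are segments of $\rho$ original bonds. Call a segment \emph{bad} if it contains a bond of $K$ or more than $\sqrt\rho$ bonds of $D$. Let $n^z\le|D|$ be the number of bad segments. Let $\VV^z$ and $\EE^z$ be the volume and energy of $w$ on the coarse torus, relative to the set of bad segments. A bar denotes the average over $z$.

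Each bond lies in $\rho$ segments in total. On a segment that is not bad, apply the Cauchy--Schwarz inequality separately to the bonds outside $D$ and to those in $D$. This gives
\begin{equation}\label{avg}
\rho\,\overline{n^z}\le|K|+\rho^{-1/2}|D|,\qquad
\big(\overline{\EE^z}\big)^{1/2}\le\sqrt{\EE_D}+M\rho^{-1/4}\sqrt{|D|}.
\end{equation}

Next we show that $\VV^z$ hardly depends on $z$. Let $v(i)$ be the sum of $\nabla_ew$ over the horizontal bonds of $K$ in row $i$. The function $q:=\curl(1_K\nabla w)=-\curl(1_{K^c}\nabla w)$ is supported on at most $2|K|$ dual sites, and $\|q\|\le C\sqrt{\EE_K}$. Up to sign, $v(i+1)-v(i)$ is the sum of $q$ over a dual row. Therefore
\[
\Big|\VV_K-\rho\sum_{i\equiv z_2\ (\mathrm{mod}\ \rho)}v(i)\Big|\le\rho\sum_i|v(i+1)-v(i)|\le C\rho\sqrt{|K|\EE_K}.
\]
The sum on the left differs from $\VV^z$ by the increments of $w$ over at most $\rho|D|$ bonds outside $K$. So \eqref{iso2}, applied on the coarse torus, gives for every $z$
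\[
|\VV_K|-C_\rho\sqrt{|D|\EE_K}\le\rho|\VV^z|\le x^z\sqrt{\EE^z},\qquad
x^z:=\frac{\sqrt\pi}2\rho n^z+C_\rho\Big(\sqrt{|D|}+\frac{|D|^2}N\Big).
\]
By H\"older's inequality for $(x^z)^{2/3}(\EE^z)^{1/3}$, the minimum over $z$ of the right hand side is at most $\overline{x^z}\,(\overline{\EE^z})^{1/2}$. Now use \eqref{avg} together with
\[
|\VV_D-\VV_K|\le M|D|,\qquad\EE_K\le\EE_D+M^2|D|,\qquad C_\rho\sqrt{|D|}\le\tfrac14\eta'|D|+C .
\]
The claim follows on choosing first $\rho$ and then $C$ large.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weight}}\label{sec:weight}

Fix $D$. By \eqref{lift}, it suffices to integrate over real fields $u$ with $u(0)=0$ and $\max|u|\le2\ell$ that satisfy \eqref{defB} with $r_e=\nabla_eu+s\chi_e\in\R$. Divide these fields into \emph{cells}, according to the cube of side $N^{-2d}$ that contains $(\nabla_eu)_{e\in D}$. For all $D$ with $|D|=k$ together, there are at most $N^{Ck}$ cells.

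{\sl Step 1. A shift.} Pick $u^*$ in a given cell, and put $A:=A_D(u^*)$. Let $w$ minimize $\EE_D$ among the fields with $w(0)=0$ and $\nabla w=\nabla u^*$ on $D$. Write $\EE=\EE_D(w)$ and $\VV=\VV_D(w)$. For $u$ in the cell put $\phi:=u-w$ and $\tilde r_e:=\nabla_e\phi+s\chi_e$.

On $D$ we have $|\nabla_e\phi|\le N^{-2d}$. So $\phi$ differs by at most $N^{-d}$, uniformly, from a field whose gradient vanishes on $D$. Since $w$ is a minimizer, $\nabla w$ is orthogonal on $D^c$ to the gradient of that field. Hence
\[
\Big|\sum_{e\notin D}\nabla_ew\,\nabla_e\phi\Big|\le CN^{-d/2}\sqrt\EE\le\tfrac\eta2\EE+o(1).
\]
For $e\in D$ we have $\tilde U(\tilde r_e)=o(1)$. For $e\notin D$,
\[
U(r_e)=\tilde U(\tilde r_e+\nabla_ew)\ge\tilde U(\tilde r_e)+\tilde U'(\tilde r_e)\nabla_ew+\tfrac{1-\eta}2(\nabla_ew)^2 .
\]
The function $\kappa(x):=\tilde U'(x)-x$ is odd and $\eta$-Lipschitz. With $F(\phi):=\sum_{e\notin D}\kappa(\tilde r_e)\nabla_ew$, summation over the bonds gives
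\begin{equation}\label{shift}
H_s(u)\ge\tilde H_s(\phi)+F(\phi)+A+\tfrac{1-2\eta}2\EE-s\VV-o(|D|).
\end{equation}

{\sl Step 2. Integrating over the fluctuations.} The law of $\nabla\phi$ under $\tilde\mu_s$ is invariant under translations and under the reflections $x_i\mapsto-x_i$, $i\ge2$. So the mean of $\kappa(\tilde r_e)$ has the form $\kappa_1\chi_e$. Here $|\kappa_1|\le\eta(s+\sigma)$, and $\kappa_1=0$ if $s=0$. Thus $F$ has mean $-\kappa_1\VV$, and it is $\eta\sqrt\EE$-Lipschitz. By \eqref{herbst} and \eqref{shift},
\begin{equation}\label{cell}
\mu_s(\text{cell})\le e^{-\beta\Phi},\qquad\Phi:=A+\tfrac{1-3\eta}2\EE-(s+\kappa_1)\VV-o(|D|).
\end{equation}
So far we have not used the upper bound on $A_D$ in \eqref{defB}.

{\sl Step 3. The barrier.} Let $s\le\alpha s_*$ and $A\le\Lambda+2\gamma$. Since $\sigma=o(s_*)$, we have $|s+\kappa_1|\le(1+2\eta)\alpha s_*$. Also $|D|\le A/c_\delta$.

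Let $d=2$, and let $K$ be the set of broken bonds of $u^*$, so that $|K|\le A/\gamma$. By \eqref{sstar},
\[
s_*\tfrac{\sqrt\pi}2|K|\le A/\sqrt\Lambda\le(1+o(1))\sqrt A .
\]
Since $|D|=o(N)$, Lemma \ref{lem:soft} applies, with $M=\br+1$. Choose $\eta'$ small in terms of $\eta$ and $c_\delta$. Then
\[
s_*|\VV|\le(1+\eta)\sqrt A\,(\sqrt\EE+\eta\sqrt A)+o(A).
\]
Minimizing over $\EE$ gives $\Phi\ge(1-\alpha^2/2-O(\eta))A$, with an absolute constant in $O(\eta)$. As $\alpha<1$, we can fix $\eta$ and $\theta$ so that
\begin{equation}\label{barrier}
\Phi\ge(\tfrac12+2\theta)A .
\end{equation}

For $d\ge3$ take $\eta=1/4$. By \eqref{iso3}, $\Phi\ge A-o(A)-C\alpha^2s_*^2A^{d/(d-1)}\ge(1-o(1)-C\alpha^2)A$. This gives \eqref{barrier} if $\alpha_-$ is small enough.

{\sl Step 4. Summation.} Since $A\ge\max\{a,c_\delta|D|\}$, we obtain from \eqref{cell} and \eqref{barrier}
\[
\mu_s(\BB_s(a))\le e^{-\beta(1/2+\theta)\max\{a,c_\delta\}}\sum_{k\ge1}N^{Ck}e^{-\beta\theta c_\delta k}.
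\]
The sum tends to zero, because $\ln N=o(\beta)$. If $s=0$, then \eqref{cell} gives $\Phi\ge A-o(A)$ for all $D$, with no upper bound on $A$. Taking $D=\{e:|r_e|\ge\delta\}$ and summing in the same way proves the second claim.

\subsection{Proof of Lemma \ref{lem:paths}}\label{sec:paths}

Both families consist of the translates of a single path, indexed by $z\in V$.
\medskip

{\sl Part (i).} Let $h(\xi):=\operatorname{sign}(\xi_1)(1-|\xi|)_+$ and $w(x):=k\,h((x-z-\ee_1/2)/k)$. Let $L$ be the set of bonds that cross the disc on which this function jumps. Then
\[
|L|\le Ck^{d-1},\qquad\VV_L(w)\ge ck^d,\qquad\EE_L(w)\le Ck^d .
\]
Take $k=c_2\Lambda^{1/(d-1)}=o(N)$, with $c_2$ so small that $\gamma|L|\le\Lambda/4$. Then $s_*^2k^d$ is of order $\Lambda$. For $w_\lambda:=\lambda s_*w$ we have
\[
H_s(u+w_\lambda)-H_s(u)\le\gamma|L|+\lambda s_*\sum_{e\notin L}j_e\nabla_ew+C\lambda^2s_*^2k^d .
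\]
The average of the sum over $z$ is $-\Sigma\,\VV_L(w)$. So if $\Sigma\ge C_0s_*$ with $C_0$ large, then for some $z$ the right hand side is at most $\Lambda/4-\lambda\Lambda$ for all $\lambda\in[0,1]$. This gives \eqref{unst}.
\medskip

{\sl Part (ii), Step 1. The path.} Put $n:=\Lambda/\gamma$, so that $s_*^2n^2=4\Lambda/\pi$. Off the slit $[-i/2,i/2]$, consider the harmonic function
\[
h^0(\xi):=\operatorname{Re}\big(\sqrt{\xi^2+1/4}-\xi\big),
\]
with the branch that vanishes at infinity. Its jump across the slit is $2\sqrt{1/4-\xi_2^2}$, which has integral $\pi/4$. Since $\partial_1h^0=-1$ on the slit, Green's formula gives $\int|\nabla h^0|^2=\pi/4$.

For small $\eta>0$ let $h:=\operatorname{sign}(h^0)(|h^0|-\eta)_+$. This function has compact support and vanishes near the tips, so its gradient off the slit is bounded. Moreover,
\begin{equation}\label{h}
\int|\nabla h|^2\le\frac\pi4,\qquad\int\nabla h=(-v,0),\qquad v\ge\frac\pi4-2\eta .
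\end{equation}
Fix $a\in(1,\alpha)$, and choose $\eta$ so that $a^2(1-16\eta/\pi)=:1+\omega>1$. With $h_\lambda(\xi):=\lambda h(\xi/\lambda)$ and $h_0:=0$, define
\[
w_\lambda(x):=as_*n\,h_\lambda\big((x-z-\ee_1/2)/n\big),\qquad0\le\lambda\le3 .
\]
After rescaling $\lambda$ to $[0,1]$, these form a family of paths. At most $\lambda n+1$ bonds cross the slit; call their set $L_\lambda$. On all other bonds $|\nabla_ew_\lambda|\le Cs_*$. By \eqref{h}, the pairs $(L_1,w_1)$ also show, as $\eta\to0$, that the constant in \eqref{iso2} is optimal.

{\sl Step 2. Choice of the centre.} It suffices to show that any sequence as in (ii) has an unstable subsequence. For $z\in V$ and $\xi\in\R^2$, let $Y(\xi)\in\R^2$ be the pair of values of $y/s_*$ on the two bonds starting at the site $z+\lfloor n\xi\rfloor$. Define $J$ and $P$ in the same way from $j/s_*$ and $\Pi j/s_*$. Let $R:=|J-Y|+|P|^2+n1_K$, where $1_K$ indicates that one of these two bonds is broken.

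Average over $z$ for fixed $\xi$, using \eqref{jy} and the hypotheses. The mean of $|Y|^2$ is bounded, the mean of $Y_1$ is at least $\alpha-o(1)$, and the mean of $R$ tends to zero. By the Cauchy--Schwarz inequality, $\int_{[0,1]^2}Y_1\ge a$ for a fraction of the sites $z$ that is bounded away from zero. By Markov's inequality, we can choose such a $z$ for which also
\begin{equation}\label{good}
\int\frac{|Y(\xi)|^2}{(1+|\xi|)^3}\,\dd\xi=O(1),\qquad\int\frac{R(\xi)}{(1+|\xi|)^3}\,\dd\xi\to0 .
\end{equation}
Along a subsequence, $Y$ and $J$ converge weakly in $L^2_{\rm loc}$ to a common limit $Y^\infty$.

{\sl Step 3. The limit is constant.} The field $j-\Pi j$ is orthogonal to gradients, and $P\to0$ in $L^2_{\rm loc}$. Hence $\operatorname{div}Y^\infty=0$.

To see that $Y^\infty$ is also curl free, let $\varphi$ be smooth with support in $(-\rho,\rho)^2$. Index the dual sites by integer coordinates centred at $z$. By \eqref{good}, the box $[-2\rho n,2\rho n]^2$ contains only $o(n)$ bonds of $K^*$. For $i=1,2$ let $\pi_i:\Z\to\Z$ satisfy $\pi_i(0)=0$. Let its increments be $0$ on the projections of those of these bonds that have direction $i$, and $1$ elsewhere. Put
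\[
\psi(p):=n\,\varphi\big(\pi_1(p_1)/n,\ \pi_2(p_2)/n\big).
\]
Then $\psi$ is supported in the box and $\nabla^\perp\psi=0$ on $K$. By \eqref{lift},
\[
\langle y,\nabla^\perp\psi\rangle=\langle\nabla\hat u+s\chi,\nabla^\perp\psi\rangle=0 .
\]
After rescaling, $\nabla^\perp\psi$ is bounded and converges in measure to $(\partial_2\varphi,-\partial_1\varphi)$. So $\curl Y^\infty=0$.

Thus $Y^\infty$ is harmonic. By \eqref{good} and the mean value property it is $O(|\xi|^{1/2})$ at infinity. It is therefore constant, and $Y^\infty_1\ge a$.

{\sl Step 4. The energy along the path.} For every bond, $U''(r_e)\le1+C|y_e|$. Taylor's formula off $L_\lambda$, and $0\le U\le\gamma$ on $L_\lambda$, give
\begin{align*}
H_s(u+w_\lambda)-H_s(u)\le\ &\gamma(\lambda n+1)+\sum_{e\notin L_\lambda}\Big(j_e\nabla_ew_\lambda+\tfrac12(\nabla_ew_\lambda)^2\Big)\\
&+C\sum_{e\notin L_\lambda}(|y_e|+s_*)(\nabla_ew_\lambda)^2 .
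\end{align*}
By \eqref{good}, the last sum is $O(s_*^3n^2)=o(\Lambda)$. If $\lambda_n\to\lambda$, the rescaled fields $1_{L_{\lambda_n}^c}\nabla w_{\lambda_n}/(as_*)$ converge boundedly and almost everywhere to $\nabla h_\lambda$. So, uniformly in $\lambda\in[0,3]$, the first sum equals
\[
s_*^2n^2\Big(-aY^\infty_1v\lambda^2+\frac{a^2\lambda^2}2\int|\nabla h|^2+o(1)\Big).
\]
Using \eqref{h} and $Y_1^\infty\ge a$, we arrive at
\[
H_s(u+w_\lambda)-H_s(u)\le\Lambda\Big(\lambda-\frac{1+\omega}2\lambda^2+o(1)\Big).
\]
The maximum of $\lambda-(1+\omega)\lambda^2/2$ is $1/(2+2\omega)<1/2$, and its value at $\lambda=3$ is below $-1$. Hence \eqref{unst} holds eventually, with $\theta=\omega/(4+4\omega)$. This completes the proof of Lemma \ref{lem:paths}.

\end{document}
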